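# The wavefront upper bound for covers of symplectic and odd orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Liu, Lo and Shahidi conjectured an upper bound for wavefront sets of genuine representations, and proved it for tame Kazhdan–Patterson covers. We prove it for covers of $\mathrm{Sp}_{2r}$ and $\mathrm{SO}_{2r+1}$ of any degree, at any depth and in any residual characteristic, apart from one dyadic orthogonal case. Our bound is unconditional when expressed through Jordan blocks. It is the conjectured bound whenever L-parameters are given by Jordan blocks, which is known for the metaplectic group. We also show that Aubert duals of tempered representations of these covers are unitary.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathfrak o$, uniformizer $\varpi$ and residue cardinality $q$. Assume $\mu_n\subset F$, and let $\overline G$ be an $n$-fold Brylinski–Deligne cover of a split group $G$. All representations of covers are smooth and genuine.

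Near the identity, the character of an irreducible $\pi$ has an expansion $\sum_{\mathcal O}c_{\mathcal O}(\pi)\hat\mu_{\mathcal O}$ over nilpotent orbits [Li12]. The maximal orbits with $c_{\mathcal O}(\pi)\neq0$ form $\mathrm{WF}(\pi)$, and the maximal geometric orbits containing one of them form $\mathrm{WF}^{\rm geo}(\pi)$. Write $\mathrm{AZ}$ for the Aubert–Zelevinsky involution and $d^{(n)}_{BV,G}$ for the covering Barbasch–Vogan duality of [GLLS].

**Conjecture 1.1** ([GLLS, Conjecture 1.2(i)]). *If $\pi$ is irreducible with L-parameter $\phi_\pi$, then*
$$\mathrm{WF}^{\rm geo}(\mathrm{AZ}(\pi))\leqslant d^{(n)}_{BV,G}(\mathcal O(\phi_\pi)).$$

For $n=1$ the conjecture is due to Ciubotaru–Kim [CK24] and Hazeltine–Liu–Lo–Shahidi [HLLS24]. Atobe and Ciubotaru [AC26] prove it for split classical groups when $p$ is large, under a hypothesis on the transfer of nilpotent orbital integrals.

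For nonlinear covers, [GLLS] treats Kazhdan–Patterson covers with $p\nmid n$, under a working hypothesis on parameters. Gao, Wang and Zou [GWZ26] compute the wavefront sets for Kazhdan–Patterson and Savin covers. Outside type $A$, the conjecture is known for large $p$ when $\mathrm{AZ}(\pi)$ is an unramified theta representation [KOW] and, more generally, when $\pi$ is Iwahori-spherical with positive real Satake parameter [GW26].

### 1.1. Main results

Let $\overline G_r$ be the $n$-fold cover of $\mathrm{Sp}_{2r}$ or $\mathrm{SO}_{2r+1}$ fixed in [GLLS, §3.1], and put $m=n/\gcd(n,2)$. In the orthogonal case we assume $(-1,-1)_n=1$. This is automatic unless $p=2$ and $n\equiv2 \pmod 4$.

The blocks of a Levi subgroup of $\overline G_r$ commute, so we can use the usual notation $\times,\rtimes$ for parabolic induction. Conjugation by the Weyl group gives an involution $\rho\mapsto\rho^*$ on representations of a block $\overline{\mathrm{GL}}_d$. We call $\rho$ *self-dual* if $\rho^*\simeq\rho$.

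Let $\rho$ be a unitary supercuspidal representation of $\overline{\mathrm{GL}}_{d_\rho}$. There is a unique $s_\rho>0$ such that $\rho\times\rho|\det|^{s_\rho}$ is reducible. Put
$$\nu=\nu_\rho=|\det|^{s_\rho},\qquad m_\rho=1/s_\rho .$$
Proposition 4.1 shows that $m_\rho$ is an integer. Let $\delta(\rho,a)$ be the generalized Steinberg representation of length $a$, and $Z(\rho,a)$ its Aubert dual.

If $\rho$ is self-dual and $\pi_0$ is a supercuspidal representation of some $\overline G_{r_0}$, then $\rho\nu^x\rtimes\pi_0$ is reducible for a unique $x=s(\rho,\pi_0)\geqslant0$. Let $\pi$ be a discrete series with partial cuspidal support $\pi_0$. Following Mœglin, let $\mathrm{Jord}(\pi)$ be the set of pairs $(\rho,a)$ such that

- $\rho$ is self-dual and $a$ is a positive integer in $2s(\rho,\pi_0)+1+2\mathbb Z$, and
- $\delta(\rho,a)\rtimes\pi$ is irreducible.

Our first result makes no reference to L-parameters. Write $x_+=\max(x,0)$.

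**Theorem 1.2.** *Let $\pi$ be a discrete series of $\overline G_r$, and let $(\lambda_1\geqslant\lambda_2\geqslant\cdots)$ be the partition of an orbit in $\mathrm{WF}(\mathrm{AZ}(\pi))$. Then $\mathrm{Jord}(\pi)$ is finite, and for every integer $c\geqslant0$,*
$$\sum_{j>c}\lambda_j\ \geqslant\sum_{(\rho,a)\in\mathrm{Jord}(\pi)}d_\rho\,(a-cm_\rho)_+\ -\ \epsilon .$$
*Here $\epsilon=1$ if $G_r$ is symplectic and $m_\rho d_\rho$ is odd for some Jordan block, and $\epsilon=0$ otherwise.*

For $c=0$ this gives Mœglin's inequality $\sum d_\rho a\leqslant 2r+1$ for these covers.

No local Langlands correspondence is available for general $n$, so a proof of Conjecture 1.1 has to specify which properties of $\phi_\pi$ it uses. We use the following ones.

**Working Hypothesis 1.3.**

1. Parameters are compatible with the Langlands classification and with tempered induction, as in [GLLS, Working Hypothesis 6.3].
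2. The number $l_\rho=m/m_\rho$ is an integer dividing $d_\rho$, and $\mathcal O(\phi_{\delta(\rho,a)})=[(l_\rho a)^{d_\rho/l_\rho}]$.
3. For a discrete series $\pi$ of $\overline G_r$, the composite of $\phi_\pi$ with the standard representation of $\overline G_r^\vee$ is $\bigoplus_{(\rho,a)\in\mathrm{Jord}(\pi)}\phi_{\delta(\rho,a)}$.

Item (2) is the shape of the parameters in [GLLS, §5.2]. Item (3) is Mœglin's description of discrete parameters. It is what Langlands' formula for Plancherel measures predicts; see §4.4.

**Theorem 1.4.** *Under Working Hypothesis 1.3, Conjecture 1.1 holds for every irreducible representation of $\overline G_r$. For the metaplectic double cover $\mathrm{Mp}_{2r}$ with the Gan–Savin parametrization, the hypothesis is satisfied, so the conjecture holds for all $r$ and all $p$.*

The proof uses the following result, which is also unconditional.

**Theorem 1.5.** *The Aubert dual of an irreducible tempered representation of $\overline G_r$ or $\overline{\mathrm{GL}}_d$ is unitary.*

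In §2 we bound the exponents of a unitary representation in terms of the wavefront sets of its Jacquet modules. Theorem 1.5 is proved in §3. In §4 we enlarge the biggest Jordan blocks of $\pi$ and apply §2 to the Aubert dual of the resulting discrete series on a larger group.

We do not treat exceptional groups, $\mathrm{SO}_{2r}$, or the equality statement in [GLLS, Conjecture 1.2(ii)].

## 2. Exponents and nilpotent orbits

In this section $\overline G$ is any finite central cover of a connected reductive group. Identify $\mathfrak g$ with its dual by an invariant form, and fix an additive character $\psi$ of conductor $\mathfrak o$.

A cocharacter $z$ gives a grading $\mathfrak g=\bigoplus\mathfrak g_i$ and a parabolic subgroup $P=MN$ with Lie algebra $\bigoplus_{i\geqslant0}\mathfrak g_i$. Let $P^-=MN^-$ be the opposite parabolic and $r_P$ the normalized Jacquet functor. Fix $j\geqslant1$ such that a lift $a$ of $z(\varpi)^j$ is central in $\overline M$. For an irreducible representation $\sigma$ of $\overline M$ and a nilpotent $Y\in\mathfrak g_0$, define $e(\sigma)$ and $\varrho_Y$ by
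$$|\sigma(a)|=q^{-je(\sigma)},\qquad \varrho_Y=\tfrac12\sum_{i>0}i\dim\mathfrak g_i^Y .$$
In particular $\delta_P^{1/2}(a)=q^{-j\varrho_0}$.

**Theorem 2.1.** *Let $\Pi$ be irreducible, let $\sigma$ be an irreducible subquotient of $r_P(\Pi)$, and let $Y$ lie in an orbit of $\mathrm{WF}(\sigma)$.*

1. *$Y$ lies in the closure of an orbit of $\mathrm{WF}(\Pi)$.*
2. *If $\Pi$ is unitary, then $e(\sigma)\geqslant-\varrho_Y$.*
3. *If the orbit of $Y$ belongs to $\mathrm{WF}(\Pi)$, then $r_{P^-}(\Pi)$ has an irreducible subquotient $\sigma'$ with $e(\sigma')-e(\sigma)=2\varrho_Y$.*

The compact subgroups in the proof are those of Mœglin and Waldspurger [MW87], to whom (1) is essentially due. Part (2) is modelled on Bernstein's inequality for $\mathrm{GL}_N$ [Ber84], and (3) is close to arguments of Mœglin [Mœ96].

*Proof.* **Step 1: a small compact subgroup.** The form $\omega(X,X')=\langle Y,[X,X']\rangle$ has radical $\mathfrak g^Y$ and pairs $\mathfrak g_i$ with $\mathfrak g_{-i}$. Choose a graded lattice $L$ whose image in $\mathfrak g/\mathfrak g^Y$ is self-dual. Fix $c\geqslant\mathrm{val}(2)$ with $\mathrm{Ad}(a^{\pm1})L\subset\varpi^{-c}L$. For large $t$ we have subgroups of $\overline G$
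$$C=\exp(\varpi^{t+2c}L),\quad J=\exp(\varpi^tL),\quad J'=aJa^{-1},\quad B=\exp(\varpi^{t-c}L),$$
and both $J$ and $J'$ lie between $C$ and $B$.

By the Campbell–Hausdorff formula, $\chi(\exp X)=\psi(\varpi^{-2t}\langle Y,X\rangle)$ is a $B$-invariant character of $C$. Moreover $[B,B]\subset C$, and on $B$
$$\chi([\exp X,\exp X'])=\psi(\varpi^{-2t}\omega(X,X')).\tag{2.1}$$
With $\Lambda=\log C$, the character expansion gives
$$\dim\Pi^{C,\chi}=\sum_{\mathcal O}c_{\mathcal O}(\Pi)\,\mu_{\mathcal O}(\varpi^{-2t}Y+\Lambda^\perp).\tag{2.2}$$
Multiplication by $\varpi^{2t}$ preserves nilpotent orbits and turns the set in (2.2) into a shrinking neighbourhood of $Y$. So for large $t$, only orbits with $Y$ in their closure contribute. The same formula for $\sigma$ shows that $\sigma^{C\cap M,\chi}\neq0$.

By (2.1), $J/\ker\chi$ is abelian. Extend $\chi$ to a character of $J\cap M$ occurring in $\sigma$. Then extend it to $J=(J\cap N^-)(J\cap M)(J\cap N)$, trivially on the outer factors. Let $E$ be the idempotent of $(J,\chi)$, and let $T=EaE$ and $T^-=Ea^{-1}E$ act on $\Pi^{J,\chi}$.

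**Step 2: eigenvalues.** On $\Pi^{J,\chi}$, the operator $T$ is $a$ followed by averaging over $J\cap N$. By Jacquet's lemma, the projection $\Pi^{J,\chi}\to(\Pi_N)^{J\cap M,\chi}$ is onto and intertwines $T$ with $a$. Its kernel is killed by a power of $T$. The same holds for $T^-$ and $N^-$.

Thus $\Pi^{J,\chi}\neq0$, and (2.2) gives (1). Also, $T$ has an eigenvalue of absolute value
$$q^{-j(\varrho_0+e(\sigma))}.\tag{2.3}$$

**Step 3: the product $TT^-$.** Let $J^\perp\subset B$ be the orthogonal of $J$ under (2.1). It consists of the elements $\exp X$ with $X\in\varpi^tL+\mathfrak g^Y$. For $y\in B$, we have $EyE=0$ if $y\notin J^\perp$, and $y$ commutes with $E$ otherwise. Hence
$$TT^-=E(aEa^{-1})E=D^{-1}EE_0,\qquad D=[J':J'\cap J^\perp]=q^{2j(\varrho_0-\varrho_Y)}.$$
Here $E_0$ is the idempotent of $J'\cap J^\perp$ for the conjugate of $\chi$ by $a$, and it commutes with $E$.

If $\Pi$ is unitary, then $T^-=T^*$, so $\|T\|\leqslant D^{-1/2}$. Comparing with (2.3) proves (2).

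**Step 4: the maximal case.** Suppose that the orbit $\mathcal O$ of $Y$ lies in $\mathrm{WF}(\Pi)$. Put $\Lambda'=\Lambda+\varpi^{t-c}(L\cap\mathfrak g^Y)$. The formula for $\chi$ defines a character of the group $\exp\Lambda'$.

The tangent space to $\mathcal O$ at $Y$ is $(\mathfrak g^Y)^\perp$. So for $Y'\in\mathcal O$ near $Y$, the pairing of $Y'-Y$ with $L\cap\mathfrak g^Y$ is $O(\|Y'-Y\|^2)$. Consequently, for large $t$, the right side of (2.2) is unchanged when $\Lambda$ is replaced by $\Lambda'$. Therefore $\exp\Lambda'$ acts on $\Pi^{C,\chi}$ by that character.

The group $J'\cap J^\perp$ is generated by $J\cap J'$ and $J'\cap\exp(\mathfrak g^Y_{<0})$. The two characters agree on the first group, and the second acts trivially on $\Pi^{C,\chi}$. So $EE_0=E$ on $\Pi$, and $T^-=D^{-1}T^{-1}$.

By Step 2, every eigenvalue of $T^-$ has absolute value $q^{-j(\varrho_0-e(\sigma'))}$ for some $\sigma'$ in $r_{P^-}(\Pi)$. Together with (2.3), this gives (3). ∎

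## 3. Unitarity of Aubert duals

We use the basic theory of covers: Bernstein's theory and second adjointness [FP22], Casselman's criterion, the Langlands classification and Aubert duality [BJ], and intertwining operators and $R$-groups [Li12, Luo20].

For linear groups, equivalences like that of §3.2 are due to Heiermann [Hei11] and Solleveld [Sol22], and Hermitian duals were studied in [Sol23]. The signature argument of §3.5 is that of Barbasch and Moy [BM89]. The passage to larger groups in §3.4 adapts an idea of Tadić [Tad86]. Hanzer [Han09] proved Theorem 1.5 for strongly positive representations of linear classical groups.

### 3.1. Rank one

Represent the sign change of a block $\mathrm{GL}_d$ by an element that exchanges the corresponding pair of isotropic spaces and fixes those of the other blocks. On the remaining space let it act by $1$ in the symplectic case and by $(-1)^d$ in the orthogonal case.

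Its lifts centralize the other blocks, and lifts attached to different blocks commute. For $\mathrm{Sp}$ this holds because they lie in commuting perfect subgroups. For $\mathrm{SO}$, commutators of distinct blocks in the cover of $\mathrm{SL}$ are Hilbert symbols of determinants, and $(-1,-1)_n=1$.

Let $\rho,\rho',\pi_0$ be unitary supercuspidal. We recall the results of Harish-Chandra and Silberger on the standard intertwining operator $\mathcal J$ and the Plancherel measure $\mu$, at real values of the exponents ([Sil80]; for covers see [Li12] and [KLZ23, §6]).

**(R1)** For $\rho|\cdot|^x\times\rho'|\cdot|^y$ with $\rho\not\simeq\rho'$, and for $\rho|\cdot|^x\rtimes\pi_0$ with $\rho\not\simeq\rho^*$, the operator $\mathcal J$ is holomorphic and invertible.

**(R2)** In the remaining cases let $\alpha$ be $x-y$ or $x$ respectively. Reducibility occurs exactly at $\alpha=\pm k$, for some $k\geqslant0$. If $k=0$, then $\mathcal J$ is holomorphic and invertible. If $k>0$, its only pole is a simple one at $\alpha=0$, with scalar residue. In both cases
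$$\mu^{-1}=\mathcal J(-\alpha)\mathcal J(\alpha)=u(\alpha)^2(\alpha^2-k^2)/\alpha^2$$
with $u$ even, analytic and positive.

For $\rho\times\rho$ one has $k>0$. Indeed, Olshanskii's computation identifies the residue with a nonzero multiple of the integral of $\rho(g)^{-1}\otimes\rho(g)$ modulo the centre, which is nonzero by Schur orthogonality. We rescale exponents by $\nu_\rho$, so that $k=1$ for $\rho\times\rho$ and $k=s(\rho,\pi_0)$ for $\rho\rtimes\pi_0$.

The cuspidal support of a discrete series of $\overline G_r$ involves only real twists of self-dual $\rho$. To see this, embed it in a representation induced from supercuspidals and suppose that some $\rho\not\simeq\rho^*$ occurs. By (R1) we can turn all twists of $\rho^*$ into twists of $\rho$ and move them to the front. We can also do the reverse. The two sums of exponents are opposite, contrary to Casselman's criterion.

### 3.2. A graded Hecke algebra

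Fix $\pi_0$ and self-dual unitary supercuspidals $\tau_1,\dots,\tau_h$, any two of which are equal or non-isomorphic. For $x\in\mathbb R^h$ put
$$\sigma_x=\tau_1\nu^{x_1}\otimes\cdots\otimes\tau_h\nu^{x_h}\otimes\pi_0,$$
a representation of the Levi factor of a standard parabolic subgroup $P$.

The group $W$ of signed permutations fixing $\sigma_0$ has one factor of type $B$ for each distinct $\rho$ among the $\tau_i$. Give its roots $x_i\pm x_j$ the parameter $1$, and its roots $x_i$ the parameter $s(\tau_i,\pi_0)$. The graded Hecke algebra $\mathbb H$ [Lus89] is generated by $\mathbb C[W]=\bigoplus\mathbb Ct_w$ and $\mathbb C[x]$, with
$$\varphi\, t_s-t_s\,s(\varphi)=k_\alpha(\varphi-s(\varphi))/\alpha$$
for each simple reflection $s=s_\alpha$.

We consider only finite-dimensional $\mathbb H$-modules with real weights. They are also modules over $\mathbb H_{\mathcal A}=\mathbb C[W]\otimes\mathcal A$, where $\mathcal A$ is the ring of complex-valued real-analytic functions on $\mathbb R^h$. The elements
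$$\iota_s=(k_\alpha-t_s\alpha)(k_\alpha-\alpha)^{-1}$$
identify the localization of $\mathbb H_{\mathcal A}$ with the crossed product of $W$ and $\mathrm{Frac}\,\mathcal A$.

Let $\mathcal P$ be the $\mathcal A$-module of analytic families $f(x)\in\mathrm{Ind}_P\,\sigma_x$. Normalize the rank-one operators once and for all, as follows.

- In case (R2), divide $\mathcal J$ by $u(\alpha)(\alpha+k)/\alpha$. When $k>0$, choose the sign so that the result is $1$ at $\alpha=0$.
- In case (R1), divide $\mathcal J$ by the analytic square root of $\mu^{-1}$ that is positive at $0$.

For a simple reflection $s$ of $W$, conjugating an operator of type (R2) by exchanges of type (R1) gives a meromorphic involution $R_s$ of $\mathcal P$, semilinear over $s$.

By the product formula for intertwining operators, the $R_s$ satisfy the braid relations up to constants. Evaluate at $x=0$, where $R_s=1$ whenever $k_\alpha>0$. This shows that every constant is $1$, except possibly for two sign changes with parameter $0$. Those commute by §3.1.

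Let $\iota_s$ act on the right by $R_s$. Then
$$f\,t_s=\frac{k_\alpha f-(k_\alpha-\alpha)R_sf}{\alpha}.\tag{3.1}$$
By (R2) this is analytic. It equals $k_\alpha f/\alpha$ plus a unit of $\mathcal A$ times the unnormalized operator applied to $f$. So $\mathcal P$ is a right $\mathbb H_{\mathcal A}$-module. Put
$$\mathcal F(X)=\mathcal P\otimes_{\mathbb H_{\mathcal A}}X .$$

The construction applies equally to standard Levi subgroups, and to $\overline{\mathrm{GL}}_d$ with $W$ of type $A$ and no self-duality assumption. It commutes with parabolic induction. The exchanges of type (R1) identify the modules $\mathcal P$ for different orderings of the $\tau_i$.

**Proposition 3.1.** *The functor $\mathcal F$ is an equivalence onto the category of finite length representations whose subquotients have cuspidal support among the $\sigma_x$. An irreducible $X$ is tempered, or a discrete series, if and only if $\mathcal F(X)$ is.*

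*Proof.* Complete $\mathcal A$, $\mathcal P$ and $\mathbb H$ along a $W$-orbit in $\mathbb R^h$, and consider continuous homomorphisms. The formal deformation of $\sigma_x$ is its projective cover. By second adjointness, $V\mapsto\mathrm{Hom}(\widehat{\mathcal P},V)$ is therefore exact, and its $x$-part has dimension equal to the multiplicity of $\sigma_x$ in $r_{P^-}V$. This functor is nonzero on each irreducible $V$ with the given support, since the ordering of the $\tau_i$ is immaterial. So $\widehat{\mathcal P}$ is a projective generator.

By Frobenius reciprocity and the geometric lemma, $\mathrm{End}(\widehat{\mathcal P})$ is filtered by Bruhat cells. Cells outside $W$ contribute nothing. The contribution of $w\in W$ embeds in the free $\widehat{\mathcal A}$-module generated by the integral over that cell. By (3.1), $t_w$ is a unit times $\mathcal J_w$ plus a meromorphic combination of the $\mathcal J_v$ with $v<w$. Hence the $t_w$ form a basis of $\mathrm{End}(\widehat{\mathcal P})$, which proves the equivalence.

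Finally, $X$ is a tensor product over the distinct $\rho$. By the first paragraph, the exponents of $\mathcal F(X)$ are the shuffles of the weights of its factors, each rescaled by a positive constant. So Casselman's inequalities for $X$ and for $\mathcal F(X)$ are equivalent. ∎

In particular, Zelevinsky's theory of segments holds for $\overline{\mathrm{GL}}_d$. We use the same notation for $\mathbb H$-modules as for representations.

### 3.3. Hermitian forms

The algebra $\mathbb H$ has the involution given by $t_w^*=t_{w^{-1}}$ and $\varphi^*=t_{w_0}\bar\varphi(-w_0x)t_{w_0}$. Write $X^{\rm h}$ for the Hermitian dual.

Put $\varphi^\dagger(x)=\overline{\varphi(-x)}$. Integration over a maximal compact subgroup $\mathcal K$ gives an invariant $\mathcal A$-valued form on $\mathcal P$,
$$(f,f')(x)=\int_{\mathcal K}\langle f(-x)(g),f'(x)(g)\rangle\,dg .$$
On $\mathbb H_{\mathcal A}$ define $(t_w\varphi,t_{w'}\varphi')=\delta_{w,w'}\varphi^\dagger\varphi'$. For this form, the adjoint of left multiplication by $b$ is left multiplication by $b^*$ [BM93, §1].

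Both forms satisfy $(f\iota_s,f'\iota_s)=s\big((f,f')\big)$. On $\mathcal P$ this is the unitarity of normalized intertwining operators. On $\mathbb H_{\mathcal A}$ it follows directly from the formula for $\iota_s$.

For $f\in\mathcal P$, the map $b\mapsto fb$ from $\mathbb H_{\mathcal A}$ to $\mathcal P$ has an adjoint, namely
$$f'\longmapsto[f,f']=\sum_{w\in W}t_w\,(ft_w,f').\tag{3.2}$$
This adjoint commutes with the $\iota_s$, so it is $\mathbb H_{\mathcal A}$-linear. Composing these maps and taking adjoints gives $[f',f]=[f,f']^*$. Hence an invariant pairing between modules $X$ and $X'$ induces an invariant pairing between $\mathcal F(X)$ and $\mathcal F(X')$:
$$\langle f\otimes v,f'\otimes v'\rangle=\langle v,[f,f']v'\rangle .$$
The exchanges of type (R1) are isometries, so this does not depend on the ordering of the $\tau_i$.

**Lemma 3.2.** *This construction takes parabolically induced pairings to parabolically induced pairings. It gives a natural isomorphism $\mathcal F(X^{\rm h})\simeq\mathcal F(X)^{\rm h}$.*

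*Proof.* Let $\mathbb H_L$ be a parabolic subalgebra. The induced pairing is $\langle1\otimes v,b\otimes v'\rangle=\langle v,\mathrm{pr}_L(b)v'\rangle$, where $\mathrm{pr}_L$ retains the terms $t_w\varphi$ with $w\in W_L$ [BM93, §1]. By (3.2),
$$\mathrm{pr}_L[f,f']=\int_{\mathcal K}[f(g),f'(g)]_L\,dg .$$
This proves the first assertion.

In particular, $\mathcal F(X^{\rm h})\to\mathcal F(X)^{\rm h}$ is an isomorphism for principal series. Each irreducible $X$ is a quotient of a principal series. So for irreducible $X$ the map is injective, and hence bijective. The general case follows by exactness. ∎

Consider a family $X_y$ of induced modules with Hermitian forms that are analytic in $y$ and generically nondegenerate. Its Jantzen filtrations, with their forms, are built from $X_y\to X_y^{\rm h}$ by taking images and preimages. By Proposition 3.1 and Lemma 3.2, $\mathcal F$ carries them to those of $\mathcal F(X_y)$.

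### 3.4. The sign on tempered modules

Call a unitary irreducible module *positive*, or *negative*, if $\mathcal F$ takes its positive definite form to a positive, or negative, definite form. Irreducible tempered modules are unitary [Sol12]. Each has one of these two signs, because its image is irreducible and tempered. Signs are multiplicative under unitary induction, by Lemma 3.2.

Continuity and the Jantzen filtration give the following rule.

**(D)** Suppose that a Hermitian family $X_y$ is irreducible for $0\leqslant y<y_0$, and that $X_0$ is unitary and has a sign. Then all irreducible subquotients of $X_{y_0}$ are unitary and have that sign.

**Proposition 3.3.** *Every irreducible tempered module is positive.*

*Proof.* It suffices to treat discrete series. In type $A$, apply (D) to $\delta(\rho,b)\nu^y\times\delta(\rho,b)\nu^{-y}$ with $y_0=\frac12$. It shows that $\delta(\rho,b+1)\times\delta(\rho,b-1)$ is positive. By induction, every $\delta(\rho,b)$ is positive.

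In type $B$ we use induction on $h$, the case $h=0$ being trivial. Let $X$ be a discrete series and $\rho=\tau_1$. Only the tensor factor attached to $\rho$ is affected below, so we omit $\rho$ from the notation. Write $\delta[u,v]$ for the generalized Steinberg representation embedded in $\nu^v\times\cdots\times\nu^u$. Its *centre* is $(u+v)/2$. Put $s=s(\rho,\pi_0)$. By the classification of residual points [OS10], the exponents of $X$ lie in $\Lambda=\pm s+\mathbb Z$.

*Claim.* Let $T$ be irreducible and tempered, with exponents in $\Lambda$. Let $\delta$ be a generalized Steinberg representation with exponents in $\Lambda$ and centre $y_0$, where $|y_0|\leqslant\frac12$. Then all irreducible subquotients of $\delta^{\times j}\rtimes T$ are unitary and have the sign of $T$.

Replacing $\delta$ by its dual, we may assume $y_0\geqslant0$. The case $y_0=0$ is clear. Otherwise write $\delta=\delta_0\nu^{y_0}$. For $0\leqslant y<y_0$ the exponents of $\delta_0\nu^y$ lie outside $\Lambda$. By (D), it is enough to show that $(\delta_0\nu^y)^{\times j}\rtimes T$ is then irreducible.

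For $y>0$ these exponents also lie outside $\frac12\mathbb Z$. No root $\alpha$ outside the Levi subgroup takes the value $0$ or $\pm k_\alpha$ on them, and irreducibility follows.

For $y=0$, use (R2) and the product formula to compute the order of vanishing of the Plancherel measure for the sign change of $\delta_0$. Each pair of exponents of $\delta_0$ with sum $0$ contributes $2$, and each pair with sum $\pm1$ contributes $-1$. A zero exponent contributes $2$, since in that case $s\neq0$. The total is $2$. The Plancherel measure for exchanging two copies of $\delta_0$ also vanishes. So $\delta_0$ contributes nothing to the $R$-group, and the claim is proved.

Let $\mathrm{Jac}_x$ be the part of the Jacquet module beginning with $\nu^x$. Choose $x$ with $\mathrm{Jac}_xX\neq0$; necessarily $x>0$. Take $j$ maximal with $\mathrm{Jac}_x^jX\neq0$. Then
$$X\hookrightarrow(\nu^x)^{\times j}\rtimes X',\qquad X'\text{ irreducible},\quad \mathrm{Jac}_xX'=0 .$$
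Choose $b\in-x+\mathbb Z$ with $x-1\leqslant b<x$. Put $\delta^+=\delta[-b,x]$ and $\delta^-=\delta[-b,x-1]$, the latter possibly empty. The claim applies to both.

*Case 1: $X'$ is tempered.* In the Grothendieck group, both $(\delta^-)^{\times j}\rtimes X$ and $(\delta^+)^{\times j}\rtimes X'$ are bounded by $(\nu^x)^{\times j}\times(\delta^-)^{\times j}\rtimes X'$. By the geometric lemma, $\mathrm{Jac}_x^j$ of each of these three is $j!\,(\delta^-)^{\times j}\rtimes X'$. So the first two have a common irreducible subquotient. By the claim, $X$ has the sign of $X'$, which is positive by induction.

*Case 2: $X'$ is not tempered.* Then $X'\hookrightarrow\delta'\rtimes X''$, where $\delta'=\delta[-b',a']$ and $a'<b'$. Hence $X\hookrightarrow\tau\rtimes X''$ for an irreducible subquotient $\tau$ of $(\nu^x)^{\times j}\times\delta'$.

By Casselman's criterion, $\tau$ does not embed in $\delta'\times(\nu^x)^{\times j}$. Therefore $x=a'+1$ and $\tau=\delta[-b',x]\times(\nu^x)^{\times(j-1)}$. The criterion also gives $b'<x$, so $b'=b>x-1$. Thus $X\hookrightarrow\delta^+\rtimes X_1$ with $X_1$ irreducible.

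If $X_1$ were not tempered, it would embed in a representation induced from some $\delta[-b'',a'']$ of negative centre. The same reasoning shows that this segment is linked to $[-b,x]$, and that $X$ embeds in a representation beginning with $\delta[-b'',x]$. Here $b''\geqslant b+1>x$, contrary to Casselman's criterion. So $X_1$ is tempered, and $X$ is positive by the claim and induction. ∎

### 3.5. Proof of Theorem 1.5

We first show that $\mathcal F$ takes a unitary irreducible module $X$ to a unitary representation. Fix a small compact open subgroup $U$, and let $T$ run through the irreducible tempered modules with real weights.

Express $X$ through standard modules and deform their continuous parameters to zero. This gives integers $a_T$ with
$$X|_W=\sum a_T\,T|_W,\qquad\dim\mathcal F(X)^U=\sum a_T\dim\mathcal F(T)^U .$$

Vogan's algorithm ([Vog84, §3], [BM89, §5]) gives integers $b_T$ such that the $W$-signature of $X$ is $\sum b_T\,T|_W$. The algorithm uses only the additivity of signatures, their constancy in nondegenerate families, and their change across Jantzen filtrations. By §3.3, the signature of $\mathcal F(\cdot)^U$ obeys the same rules. By Proposition 3.3, the signature of $\mathcal F(X)^U$ is therefore $\sum b_T\dim\mathcal F(T)^U$.

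The restrictions $T|_W$ are linearly independent [Sol10, Theorem 6.5]. Since $X$ is unitary, $a_T=b_T$ for all $T$. So the signature of $\mathcal F(X)^U$ equals its dimension, and $\mathcal F(X)$ is unitary.

Now let $\pi$ be a discrete series, and write $\mathrm{AZ}(\pi)=\mathcal F(X)$. Aubert duality exchanges $r_P$ and $r_{P^-}$. Hence the twist of $X$ by the automorphism $t_s\mapsto-t_s$, $x\mapsto-x$ satisfies Casselman's inequalities and is unitary. This automorphism commutes with $*$, so $X$ is unitary, and therefore so is $\mathrm{AZ}(\pi)$.

The tempered case follows, because $\mathrm{AZ}$ commutes with parabolic induction. ∎

## 4. The upper bound

Call a representation of $\overline{\mathrm{GL}}_d$ *generic* if the regular orbit lies in its wavefront set. Write $\lambda^*$ for the transpose of a partition $\lambda$.

### 4.1. The general linear blocks

Compare [GWZ26] for the next statement. We include a proof valid for every $p$.

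**Proposition 4.1.** *The number $m_\rho$ is an integer, and $Z(\rho,m_\rho)$ is generic. Every orbit in $\mathrm{WF}(Z(\rho,a))$ has all its parts at most $m_\rho d_\rho$.*

*Proof.* By the Mœglin–Waldspurger theorem for covers [Pat15], if $\lambda\in\mathrm{WF}(\Pi)$, then the Jacquet module of $\Pi$ for the Levi subgroup of type $\lambda$ has a generic subquotient. In particular $\rho$ is generic.

Suppose that $Z(\rho,b)$ is generic. Put $K=bd_\rho$, $\Pi=Z(\rho,2b)$ and $z=(1^K,0^K)$. Then
$$r_P(\Pi)=\sigma=Z(\rho,b)\nu^{-b/2}\otimes Z(\rho,b)\nu^{b/2},\qquad e(\sigma)=-Kbs_\rho/2 .$$
For $Y$ regular in the Levi subalgebra we have $\varrho_Y=K/2$. Theorems 1.5 and 2.1(2) give $bs_\rho\leqslant1$.

Now take the largest such $b$. The nonzero Jacquet modules of $Z(\rho,a)$ are tensor products of twists of representations $Z(\rho,a_i)$. So every orbit in $\mathrm{WF}(Z(\rho,a))$ has all parts at most $K$. By Theorem 2.1(1), $[K,K]\in\mathrm{WF}(\Pi)$. The module $r_{P^-}(\Pi)$ is $\sigma$ with its two factors exchanged. Theorem 2.1(3) now gives $Kbs_\rho=K$, that is, $b=m_\rho$. ∎

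### 4.2. Proof of Theorem 1.2

**Lemma 4.2.** *Let $\pi$ be a discrete series with partial cuspidal support $\pi_0$, and let $\rho$ be self-dual with $s(\rho,\pi_0)\in\frac12\mathbb Z$.*

1. *If $\pi$ embeds in some $\rho\nu^x\rtimes\pi_1$, then $(\rho,2x+1)\in\mathrm{Jord}(\pi)$.*
2. *Suppose $(\rho,a)\in\mathrm{Jord}(\pi)$ and $(\rho,a+2)\notin\mathrm{Jord}(\pi)$. Then $\rho\nu^{(a+1)/2}\rtimes\pi$ contains a discrete series whose Jordan blocks are those of $\pi$, with $(\rho,a)$ replaced by $(\rho,a+2)$.*

*Proof.* For linear classical groups these are results of Mœglin [Mœ02]; see [Xu17, Lemmas 7.2 and 7.3]. By Proposition 3.1, they are statements about the tensor factor of $\mathbb H$ attached to $\rho$, which depends only on its rank and on $s(\rho,\pi_0)$. Every value in $\frac12\mathbb Z_{\geqslant0}$ occurs for some linear symplectic or odd orthogonal group. ∎

Let $\pi$ and $\lambda$ be as in Theorem 1.2. Let $S\subset\mathrm{Jord}(\pi)$ be a nonempty finite set that contains, with $(\rho,a)$, every Jordan block $(\rho,a_1)$ with $a_1>a$. Put $K=\sum_Sm_\rho d_\rho$. We show that
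$$\sum_{(\rho,a)\in S}d_\rho\,a\ \leqslant\ \sum_{i\leqslant K}\lambda_i^*+\epsilon .\tag{4.1}$$

**Step 1: separating the blocks.** Apply Lemma 4.2(2) repeatedly, starting with the largest blocks. This replaces each $(\rho,a)\in S$ by some $(\rho,a')$ with $a'\geqslant a$. We may arrange that the values $a'$ for a given $\rho$ differ by more than $2m_\rho$. Call the resulting discrete series $\pi'$.

A Jacquet module of $\pi'$ has a subquotient with classical factor $\pi$. So a Jacquet module of $\mathrm{AZ}(\pi')$ has a subquotient with classical factor $\mathrm{AZ}(\pi)$. By Theorem 2.1(1), $\mathrm{WF}(\mathrm{AZ}(\pi'))$ contains an orbit with partition $\lambda'\geqslant\lambda\sqcup[1^N]$, where $N=\sum_Sd_\rho(a'-a)$. Hence
$$\sum_{i\leqslant K}\lambda'^*_i\leqslant\sum_{i\leqslant K}\lambda_i^*+\sum_Sd_\rho(a'-a).\tag{4.2}$$

**Step 2: a generic Jacquet module.** In the same way, replace each $a'$ by $a'+2m_\rho$. We obtain a discrete series $\pi''\hookrightarrow\tau\rtimes\pi'$, where $\tau$ is an irreducible representation of $\overline{\mathrm{GL}}_K$. Its cuspidal support is the union over $S$ of the segments
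$$\{\rho\nu^{(a'+1)/2},\dots,\rho\nu^{(a'-1)/2+m_\rho}\}.$$
These segments are disjoint and unlinked, so $\tau$ is a product with one factor for each of them.

Suppose that a factor is not a generalized Steinberg representation. Then $\pi''$ embeds in a representation beginning with an element of that segment other than its top. This contradicts Lemma 4.2(1). Therefore $\tau=\prod_S\delta(\rho,m_\rho)\nu^{(a'+m_\rho)/2}$.

Take $z=(1^K,0,\dots,0)$. By Aubert duality, $r_P(\mathrm{AZ}(\pi''))$ has the irreducible subquotient
$$\sigma=\Big(\prod_SZ(\rho,m_\rho)\nu^{-(a'+m_\rho)/2}\Big)\otimes\mathrm{AZ}(\pi').$$
Its first factor is generic by Proposition 4.1. Since $m_\rho s_\rho=1$,
$$-2e(\sigma)=\sum_Sd_\rho(a'+m_\rho)=\sum_Sd_\rho\,a'+K .$$

**Step 3: the inequality.** Let $Y$ be regular on $\mathfrak{gl}_K$ and lie in the orbit of Step 1 on the classical factor. Let $V'$ be the standard module of that factor.

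We have $\mathfrak g_1=\mathrm{Hom}(V',F^K)$, so
$$\dim\mathfrak g_1^Y=\sum_j\min(K,\lambda'_j)=\sum_{i\leqslant K}\lambda'^*_i .$$
The space $\mathfrak g_2$ is $\mathrm{Sym}^2F^K$ in the symplectic case and $\bigwedge^2F^K$ in the orthogonal case. Accordingly, $\dim\mathfrak g_2^Y$ is $\lceil K/2\rceil$ or $\lfloor K/2\rfloor$. Thus
$$2\varrho_Y\leqslant\sum_{i\leqslant K}\lambda'^*_i+K+\epsilon .$$

The representation $\mathrm{AZ}(\pi'')$ is unitary by Theorem 1.5. So Theorem 2.1(2) gives $\sum_Sd_\rho a'\leqslant\sum_{i\leqslant K}\lambda'^*_i+\epsilon$. Combined with (4.2), this is (4.1).

The right side of (4.1) is bounded independently of $S$, so $\mathrm{Jord}(\pi)$ is finite. Finally take $S=\{(\rho,a):a>cm_\rho\}$. If $S$ is empty there is nothing to prove. Otherwise
$$\sum_{j>c}\lambda_j=\sum_i(\lambda_i^*-c)_+\geqslant\sum_{i\leqslant K}\lambda_i^*-cK\geqslant\sum_Sd_\rho(a-cm_\rho)-\epsilon .\qquad∎$$

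### 4.3. Proof of Theorem 1.4 under the working hypothesis

By [GLLS, Theorem 6.5], Hypothesis 1.3(1) reduces the conjecture to discrete series of Levi subgroups. We may treat the blocks separately.

For a partition $\mathfrak p=(p_i)$, let $\mathfrak d=d^{(m)}_{com,A}(\mathfrak p)$ be the type $A$ dual defined in [GLLS, §3.1]. It is characterized by
$$\sum_{j>c}\mathfrak d_j=\sum_i(p_i-cm)_+\qquad(c\geqslant0).$$

For the discrete series $\delta(\rho,a)$ of a general linear block, Hypothesis 1.3(2) shows that $\mathfrak d$ is the largest partition of $ad_\rho$ with all parts at most $m_\rho d_\rho$. Proposition 4.1 gives the required bound.

Let $\pi$ be a discrete series of $\overline G_r$, and let $\mathfrak p$ be the partition of $\mathcal O(\phi_\pi)$. By Hypothesis 1.3(2) and (3),
$$\sum_{j>c}\mathfrak d_j=\sum_{\mathrm{Jord}(\pi)}d_\rho(a-cm_\rho)_+ .$$
Also $m_\rho d_\rho=m\,d_\rho/l_\rho$, so $\epsilon=0$ when $m$ is even.

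By [GLLS, Theorem 1.1 and §3.1], $d^{(n)}_{BV,G}(\mathfrak p)$ is the $B$- or $C$-collapse of the partition $\mathfrak e$ below. Here $+$ adds one to the first part and $-$ removes one from the last.

| $G_r$ | degree | $\mathfrak e$ | $\sum_{j>c}\mathfrak e_j$ for $c\geqslant1$ |
|---|---|---|---|
| $\mathrm{Sp}_{2r}$ | $n$ odd | $\mathfrak d^-$ | $(\sum_{j>c}\mathfrak d_j-1)_+$ |
| $\mathrm{Sp}_{2r}$ | $n\equiv2 \pmod 4$ | $\mathfrak d^{+-}$ | $(\sum_{j>c}\mathfrak d_j-1)_+$ |
| $\mathrm{SO}_{2r+1}$ | $m$ odd | $\mathfrak d^+$ | $\sum_{j>c}\mathfrak d_j$ |
| either | $m$ even | $\mathfrak d$ | $\sum_{j>c}\mathfrak d_j$ |

In each case Theorem 1.2 gives $\sum_{j>c}\lambda_j\geqslant\sum_{j>c}\mathfrak e_j$ for all $c\geqslant1$. The two partitions have the same size, so $\lambda\leqslant\mathfrak e$. Since $\lambda$ is of type $B$ or $C$, it is bounded by the collapse of $\mathfrak e$. ∎

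### 4.4. Plancherel measures and the metaplectic group

Let $\pi$ be a discrete series, and let $\rho$ be self-dual with $s(\rho,\pi_0)\in\frac12\mathbb Z$. By (R2) and the product formula, the real zeros and poles of $\mu(\rho\nu^x\otimes\pi)$ depend only on $s(\rho,\pi_0)$ and the $\rho$-exponents of $\pi$. By Proposition 3.1 they are related to $\mathrm{Jord}(\pi)$ as for linear groups. That is, they are the zeros and poles of
$$\Big(\frac{4x^2}{1-4x^2}\Big)^{\eta}\prod_{a:\,(\rho,a)\in\mathrm{Jord}(\pi)}\frac{(a-1)^2-4x^2}{(a+1)^2-4x^2},$$
where $\eta\in\{0,1\}$ is the parity of $2s(\rho,\pi_0)$. These are the zeros and poles in Langlands' formula for the parameter of Hypothesis 1.3(3), and they determine the Jordan blocks.

For $\mathrm{Mp}_{2r}$ we have $m=1$. Representations of the general linear blocks are twists of linear ones by a fixed genuine character, so Hypothesis 1.3(2) holds with $m_\rho=1$.

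Gan and Savin [GS12] define $\phi_\pi$ through the theta correspondence with the odd orthogonal groups of rank $r$. Their restriction to odd $p$ is removed by Howe duality [GT16]. Their bijection is compatible with the Langlands classification and tempered induction, which gives Hypothesis 1.3(1).

It also preserves discrete series and Plancherel measures. Applied to $\pi_0$, this shows that every $s(\rho,\pi_0)$ lies in $\frac12\mathbb Z$. Applied to $\pi$, it shows that $\pi$ and its theta lift have the same Jordan blocks. Hypothesis 1.3(3) then follows from the corresponding result of Arthur and Mœglin for orthogonal groups; see [Xu17]. This completes the proof of Theorem 1.4. ∎
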